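# Which Hessians force local non-solvability at a double characteristic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that a differential operator is not locally solvable if its Hessian $A+iB$ at a double characteristic is non-dissipative, $A,B,\{A,B\}$ are linearly independent, and the pencil of $A$ and $B$ has large rank (at least 17 in the main case). We remove all rank hypotheses and determine exactly which Hessians force non-solvability. They are those that satisfy Müller's first two conditions and lie outside two explicit families. Every other quadratic form is the principal part of a locally solvable operator on a Heisenberg group. In particular, Müller's thresholds 17 and 9 can both be replaced by 5, which is optimal.

## 1. Introduction

### Notation

Let $L$ be a differential operator of order $k$ with smooth coefficients on an open subset of $\mathbb R^n$, with principal symbol $p$. We use $D=-i\partial$. The operator is *locally solvable at $x_0$* if there is a neighbourhood $U$ of $x_0$ such that $Lu=f$ has a solution $u\in\mathcal D'(U)$ for every $f\in C_0^\infty(U)$.

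A point $\rho_0=(x_0,\xi_0)$ with $\xi_0\ne0$ is *doubly characteristic* if $dp(\rho_0)=0$. Then
$$p(\rho_0+X)=Q(X)+O(|X|^3),$$
and we call the quadratic form $Q$ the *Hessian* of $L$ at $\rho_0$.

Let $V$ be a real symplectic vector space. In symplectic coordinates its Poisson bracket is $\{f,g\}=H_fg=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. For a complex quadratic form $Q=A+iB$ on $V$, put
$$C=\{A,B\},\qquad \mathcal P=\operatorname{span}_{\mathbb R}(A,B),\qquad Z=\{A=B=0\}\subset V.$$
Let minrank and maxrank denote the least and the greatest rank of a nonzero element of $\mathcal P$. The two basic conditions are:

* **(a)** There is no $\theta\in\mathbb R$ with $\operatorname{Re}(e^{i\theta}Q)\ge0$. Equivalently, $A,B$ are linearly independent and every nonzero element of $\mathcal P$ is indefinite.
* **(b)** $A,B,C$ are linearly independent.

### Known results

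The strongest general result I know of is the following.

**Theorem (Müller [M, Theorem 1.2]).** *Suppose that the Hessian of $L$ at $(x_0,\xi_0)$ satisfies (a), (b), and one of these conditions:*

1. *minrank $\ge3$ and maxrank $\ge17$;*
2. *minrank $=2$, maxrank $\ge9$, and $\ker A\cap\ker B$ is trivial or symplectic.*

*Then $L$ is not locally solvable at $x_0$.*

Müller shows that $C\not\equiv0$ on $Z$ under these hypotheses and applies Hörmander's bracket condition. He leaves open the optimal thresholds and the analysis of low ranks [M, Remarks 1.3(iii)].

Earlier, Müller and Peloso [MP] studied the operators $\sum\lambda_{jk}X_jY_k$ on the Heisenberg group $\mathbb H_d$. For those that satisfy (b) and do not come from a smaller Heisenberg group, they proved non-solvability when $d\ge7$. Solvable operators of this form were found by Karadzhov and Müller [KM] for $d=2$, and in [MP] for $d=3$. Left-invariant operators for which (a) fails are studied in [M2].

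### New results

In the following definition, $V^*$ is the space of real linear forms on $V$.

**Definition.** The form $Q$ is of **type I** if
$$Q=\eta_1\alpha_1+\eta_2\alpha_2,$$
where:

* $N,Y\subset V^*$ are two-dimensional subspaces, possibly intersecting, with $\{N,N\}=\{Y,Y\}=0$;
* $\eta_1,\eta_2$ is a basis of $N$, and $\alpha_1,\alpha_2\in Y\otimes\mathbb C$;
* the real quadratic form $\operatorname{Im}(\bar\alpha_1\alpha_2)$ is nonzero and semidefinite.

The form $Q$ is of **type II** if a nonzero complex multiple of $Q$ equals
$$A_0+u(\ell+iv),$$
where $A_0\ge0$ is a real quadratic form, $u,\ell,v\in V^*$, $v\neq0$, and
$$\{\ell,A_0\}=\{v,A_0\}=0,\qquad \{v,\ell\}=\{v,u\}=0.$$

We write $Q\oplus0$ for the pull-back of $Q$ to a symplectic direct sum $V\oplus V'$. The case $V'=0$ is allowed.

**Theorem 1.** *Let $Q\neq0$ be a complex quadratic form on a real symplectic space of dimension $2d$. The following are equivalent.*

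1. *$Q$ satisfies (a) and (b), and is of neither type I nor type II.*
2. *Every differential operator whose Hessian at a doubly characteristic point $(x_0,\xi_0)$ is symplectically equivalent to some $Q\oplus0$ fails to be locally solvable at $x_0$.*
3. *No left-invariant second order operator on $\mathbb H_d$ with principal part $Q$ (see Section 4) is locally solvable.*

Thus (1) is the weakest condition on the Hessian that implies non-solvability, once forms differing by unused variables are identified. The theorem does not decide the solvability of each individual operator whose Hessian fails (1).

**Corollary 2.** *In Müller's theorem, both 17 and 9 can be replaced by 5. Under these weaker hypotheses there is still a point with $A=B=0$ and $C\ne0$. Neither threshold can be replaced by 4. The condition on $\ker A\cap\ker B$ cannot be omitted, however large maxrank is.*

**Corollary 3.** *Let $L=\sum_{j,k=1}^d\lambda_{jk}X_jY_k+{}$(smooth lower order terms) on $\mathbb H_d$, where $\Lambda=(\lambda_{jk})$ is a constant complex matrix. Suppose that $\operatorname{Re}\Lambda$, $\operatorname{Im}\Lambda$ and their commutator are linearly independent. Suppose also that $\sum\lambda_{jk}\xi_jx_k$ cannot be expressed through the linear forms in a proper symplectic subspace of $(\mathbb R^{2d})^*$. If $d\ge4$, then $L$ is nowhere locally solvable.*

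This closes the gap $4\le d\le6$ between the two results of [MP].

The algebraic part of the proof is a complete answer to Müller's question on quadrics.

**Theorem 4.** *Let $Q$ satisfy (a) and (b). Then $C$ vanishes on $Z$ if and only if a nonzero complex multiple of $Q$ is of type I, of type II, or of one of the following types.*

* **Type III:** *$ua+\gamma v^2+iuv$, where $u,v,a\in V^*$ are independent, $\gamma\in\mathbb R\setminus0$, $\{u,v\}\ne0$ and $\{a,v\}=0$.*
* **Type IV:** *a form satisfying (a) that depends only on two linear forms $u,v\in V^*$ with $\{u,v\}\neq0$.*

Section 2 proves the classification. For types III and IV the bracket condition gives no information, but Section 3 shows that these types still force non-solvability. Section 4 constructs the solvable operators.

We often multiply $Q$ by a constant $c\in\mathbb C\setminus0$. This preserves $\mathcal P$, $Z$, (a), (b) and types I and II, and it multiplies $C$ by $|c|^2$. Every nonzero element of $\mathcal P$ equals $\operatorname{Im}(cQ)$ for some $c$.

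## 2. The classification

In this section we assume (a), (b) and $C|_Z=0$, and prove the "only if" part of Theorem 4. We use two classical facts.

**(F1)** [BCR, Theorem 4.5.1] An irreducible real polynomial that changes sign divides every real polynomial vanishing on its real zeros.

**(F2)** [Ca] If two real quadratic forms in at least three variables have no common nontrivial real zero, then some linear combination of them is positive definite.

An indefinite quadratic form is either irreducible or a product of two non-proportional linear forms. Hence the conclusion of (F1) holds for every indefinite quadratic form.

### 2.1. The case minrank $\ge3$

We find a smooth point of $Z$ and project from it onto a cubic hypersurface. This is a classical construction for intersections of two quadrics. For related irreducibility criteria over algebraically closed fields, see [HB, §3].

Let $E,F$ be a basis of $\mathcal P$, and let $X_0\in Z\setminus0$. Choose linear coordinates $(t,y)$, $t\in\mathbb R$, with $X_0=(1,0)$. Then
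$$E=t\,a(y)+E'(y),\qquad F=t\,b(y)+F'(y),\tag{2.1}$$
where $a=dE(X_0)$ and $b=dF(X_0)$.

**Step 1: $X_0$ can be chosen so that $a,b$ are independent.** This also follows from [M, §2], but there is a short direct proof.

The quotient of $V$ by $\ker A\cap\ker B$ has dimension at least 3. By (F2) and (a), we can choose $X_0$ so that $(a,b)\ne(0,0)$. If $a,b$ are dependent, change the basis of $\mathcal P$ so that $b=0$ and $a\neq0$. Then $F=F'$ is indefinite.

The products $a\,\partial_jF'$ span a space of dimension at least 2, so they are not all multiples of $F'$. By (F1) there is a $y$ with $F'(y)=0$, $a(y)\ne0$ and $dF'(y)\neq0$. The point $(-E'(y)/a(y),y)$ lies in $Z$. At this point $\partial_tE\ne0$, $\partial_tF=0$ and $dF\neq0$, so $dE,dF$ are independent. Take it as the new $X_0$.

**Step 2: the cubic factors.** Near $X_0$ the set $Z$ is a manifold with conormal space $\operatorname{span}(dE,dF)$. Hence there are $c_1,c_2\in\mathbb R$ such that $R=C-c_1E-c_2F$ satisfies $dR(X_0)=0$. This means that $R$ is independent of $t$. By (b), $R\ne0$. Put
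$$\Phi=aF'-bE'.$$
If $\Phi(y)=0$ and $(a(y),b(y))\neq(0,0)$, then $(t,y)\in Z$ for some $t$, so $R(y)=0$. Therefore $(a^2+b^2)R$ vanishes on the real zeros of $\Phi$. In particular $\Phi\ne0$.

The polynomial $a^2+b^2$ is irreducible over $\mathbb R$ and does not change sign. By (F1), each irreducible factor of $\Phi$ that changes sign therefore divides $R$. The cubic $\Phi$ cannot divide $R$, so it has a repeated linear factor or a semidefinite quadratic factor. In both cases
$$\Phi=\ell G,$$
where $\ell\neq0$ is linear and $G\ne0$ is a semidefinite quadratic form.

**Step 3: a normal form.** By changing the basis of $\mathcal P$ we can replace $(a,b)$ by any basis of $\operatorname{span}(a,b)$. This multiplies $\Phi$ by a nonzero constant.

If $\ell\in\operatorname{span}(a,b)$, we may therefore assume $\ell=b$. Then $b$ divides $aF'$, hence $F'$, hence $F$. This contradicts minrank $\ge3$.

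So $\ell,a,b$ are independent. Since $\Phi$ vanishes on $\{a=b=0\}$, so does $G$. Being semidefinite, $G$ is then a quadratic form in $a$ and $b$ alone. After changing the basis and rescaling $\ell$, we have $G=a^2+\varepsilon b^2$ with $\varepsilon\in\{0,1\}$. Thus
$$a(F'-\ell a)=b(E'+\varepsilon\ell b).$$
It follows that $F'=\ell a+mb$ and $E'=ma-\varepsilon\ell b$ for some linear form $m(y)$. With $s=t+m$, (2.1) becomes
$$E=sa-\varepsilon\ell b,\qquad F=sb+\ell a.$$
The forms $s,\ell,a,b$ are independent, and $\varepsilon=1$ because minrank $\geq 3$.

**Step 4: the brackets.** The form $\{E,F\}$ is a multiple of $C$, so it vanishes on $Z$. On $\{s=\ell=0\}\subset Z$ it equals $(a^2+b^2)\{s,\ell\}$. On $\{a=b=0\}\subset Z$ it equals $(s^2+\ell^2)\{a,b\}$. Hence $\{s,\ell\}=\{a,b\}=0$.

Write $Q=\mu E+\nu F$. Since $A,B$ are independent, $\operatorname{Im}(\bar\mu\nu)\ne0$. Then $Q=s\alpha_1+\ell\alpha_2$, where
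$$\alpha_1=\mu a+\nu b,\qquad\alpha_2=\nu a-\mu b,\qquad \operatorname{Im}(\bar\alpha_1\alpha_2)=\operatorname{Im}(\bar\mu\nu)\,(a^2+b^2).$$
So $Q$ is of type I.

### 2.2. Two lemmas

**Lemma 5.** *Let $u,\ell\in V^*$ be independent. If a real quadratic form $A$ is nonnegative on $\{u=0\}$ and on $\{\ell=0\}$, then $A-s\,u\ell\ge0$ for some $s\in\mathbb R$.*

*Proof.* Use coordinates $(u,\ell,y)$, and put $A_1(y)=A(0,0,y)\ge0$. The mixed terms of $A$ have the form $u\,m_1(y)+\ell\,m_2(y)$. By hypothesis, $m_1$ and $m_2$ vanish on $\ker A_1$. We can therefore complete the square:
$$A=A_1(y+uy_1+\ell y_2)+c_1u^2+c_2\ell^2+s\,u\ell$$
for suitable vectors $y_1,y_2$. The hypothesis gives $c_1,c_2\ge0$. ∎

The next lemma is a Perron–Frobenius argument. Eigenvectors of this kind are familiar from the theory of hyperbolic double characteristics [H2].

**Lemma 6.** *Let $A$ be a real quadratic form with exactly one negative square. Then there is a nonzero $\ell\in V^*$ such that $\{A,\ell\}\in\mathbb R\ell$, $A\geq0$ on $\{\ell=0\}$, and $\ell=0$ on $\ker A$.*

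*Proof.* We have $\{A<0\}=\Gamma\cup(-\Gamma)$, where $\Gamma$ is an open convex cone with $\Gamma+\ker A=\Gamma$. Let $\Gamma^*=\{\ell\in V^*:\ell\ge0\text{ on }\Gamma\}$. A nonzero $\ell\in\Gamma^*$ is strictly positive on $\Gamma$ and vanishes on $\ker A$, so it has the last two properties.

The flow of $H_A$ preserves $A$, and hence the connected component $\Gamma$. So if $S\ell=\{A,\ell\}$, then $e^{tS}$ preserves $\Gamma^*$. Fix $X\in\Gamma$. The set $\{\ell\in\Gamma^*:\ell(X)=1\}$ is nonempty, compact and convex. By Brouwer's theorem, the map $\ell\mapsto e^{tS}\ell/(e^{tS}\ell)(X)$ has a fixed point in this set, which is an eigenvector of $e^{tS}$. For small $t>0$, the logarithmic series expresses $S$ as a power series in $e^{tS}-1$. The fixed point is then an eigenvector of $S$. ∎

### 2.3. The case minrank $=2$

By (a), this is the only remaining case. After multiplying $Q$ by a constant, we have $B=uv$ with $u,v\in V^*$ independent. Then
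$$C=u\{A,v\}+v\{A,u\}.\tag{2.2}$$

**Case 1: $A$ does not vanish identically on $\{u=v=0\}$.**

Let $A_u$ and $A_v$ be the restrictions of $A$ to $\{u=0\}$ and $\{v=0\}$. Suppose that $A_v$ is indefinite. On $\{v=0\}$ the form $C=u\{A,v\}$ vanishes at the zeros of $A_v$, so by (F1) it is a constant multiple of $A_v$. Restriction to $\{u=v=0\}$ shows that the constant is zero. Thus
$$A_v\text{ indefinite}\ \Longrightarrow\ \{A,v\}\in\mathbb Rv.$$
The same holds with $u$ in place of $v$.

If both restrictions were indefinite, (2.2) would give $C\in\mathbb RB$, contrary to (b). If both were semidefinite, they would have the same sign, because they agree and are nonzero on $\{u=v=0\}$. Lemma 5 would then contradict (a). After interchanging $u,v$ and replacing $(Q,v)$ by $(-Q,-v)$ if necessary, we therefore have
$$A_u\ge0,\qquad \{A,v\}=\kappa v\quad\text{for some }\kappa\in\mathbb R.$$

Let $e$ be the constant vector $H_v$. Then $v(e)=0$ and $\partial_eA=-\kappa v$.

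Suppose that $u(e)\ne0$. Then $A+\kappa uv/u(e)$ is constant in the direction $e$ and nonnegative on the complementary hyperplane $\{u=0\}$. It is thus nonnegative everywhere, contrary to (a). Hence $u(e)=0$.

Now $A(e)=\frac12(\partial_eA)(e)=0$, so $e$ lies in the kernel of the semidefinite form $A_u$. Hence $\partial_eA=-\kappa v$ vanishes on $\{u=0\}$, and $\kappa=0$. We have shown that
$$\{v,u\}=0,\qquad\{v,A\}=0,\qquad e\in\ker A.$$

The form $A$ is indefinite and nonnegative on a hyperplane, so it has exactly one negative square. Take $\ell$ from Lemma 6. It is not proportional to $u$, since otherwise (2.2) would give $C\in\mathbb RB$. By Lemma 5, $A_0=A-s\,u\ell\ge0$ for some $s$. Here $s\ne0$ because $A$ is indefinite, and we rescale $\ell$ so that $s=1$. Then
$$Q=A_0+u(\ell+iv).$$

We have $\{v,\ell\}=\ell(e)=0$, and therefore $\{v,A_0\}=0$. Finally, $\{\ell,A_0\}=\{\ell,A\}-\{\ell,u\}\ell$ is a multiple of $\ell$. Evaluating it at the vector $H_\ell$ gives $A_0(H_\ell)=0$. Since $A_0\ge0$, we get $H_\ell\in\ker A_0$, that is, $\{\ell,A_0\}=0$. So $Q$ is of type II.

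**Case 2: $A=ua+vb$ with $a,b\in V^*$.**

Expanding (2.2) gives
$$C=\{u,v\}(ua-vb)+\{a,v\}u^2+\{b,u\}v^2+(\{a,u\}+\{b,v\})\,uv.\tag{2.3}$$
If $a\notin\operatorname{span}(u,v)$, then $Z$ contains a point with $v=a=0$ and $u=1$. By (2.3), $\{a,v\}=0$. Likewise, $b\notin\operatorname{span}(u,v)$ implies $\{b,u\}=0$. There are three possibilities.

* *Neither $a$ nor $b$ lies in $\operatorname{span}(u,v)$.* Then $Q=v(b+iu)+au$ is of type I, with $N=\operatorname{span}(v,a)$, $Y=\operatorname{span}(u,b)$ and $\operatorname{Im}(\bar\alpha_1\alpha_2)=-u^2$.

* *Exactly one of them does, say $b$.* After adding a multiple of $v$ to $a$, we may assume $b=\gamma v$. Then (2.3) reads
$$C=\{u,v\}(ua-2\gamma v^2)+\{a,u\}uv.\tag{2.4}$$
Condition (b) forces $\{u,v\}\neq0$ and $\gamma\ne0$. So $Q$ is of type III.

* *Both do.* Then $Q$ depends only on $u$ and $v$, and $\{u,v\}\ne0$ because $C\neq0$. So $Q$ is of type IV.

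This proves the "only if" part of Theorem 4.

## 3. Non-solvability

### 3.1. Sign changes

We use the Moyer–Hörmander theorem on the necessity of condition $(\Psi)$ [H3, Theorem 26.4.7 and Corollary 26.4.8], in the following form.

**(F3)** If $L$ is locally solvable at $x_0$, then $x_0$ has a neighbourhood over which, for each $c\in\mathbb C\setminus0$, the function $\operatorname{Im}(cp)$ does not change sign from $-$ to $+$ along any oriented null bicharacteristic of $\operatorname{Re}(cp)$.

This result is microlocal, and it requires no hypothesis on $p$ away from the bicharacteristic. For a differential operator it also excludes sign changes from $+$ to $-$. Indeed, $p(x,-\xi)=(-1)^kp(x,\xi)$, and the map $(x,\xi)\mapsto(x,-\xi)$ reverses the symplectic form, and hence the orientation of bicharacteristics.

**Proposition 7.** *Let $Q$ be the Hessian of $L$ at $\rho_0=(x_0,\xi_0)$. If $C\not\equiv0$ on $Z$, or if $Q$ is of type III, then $L$ is not locally solvable at $x_0$.*

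The first case is due to Müller [M, §4].

*Proof.* We first show that $B$ takes both signs on some integral curve $X(t)$ of $H_A$ contained in $\{A=0\}$.

In the first case, start at a point of $Z$ where $H_AB=C\ne0$. For type III, start at a point with $u=v=0$ and $a=1$. There $\dot v=\{A,v\}=\{u,v\}\ne0$. Along the curve, $A=0$ gives $u=-\gamma v^2/a$. Hence $B=-\gamma v^3/a$ changes sign.

As $\delta\to0$, the functions $p_\delta(X)=\delta^{-2}p(\rho_0+\delta X)$ converge to $Q$ in $C^\infty$ on compact sets. Since $dA(X(0))\ne0$, the function $\operatorname{Re}p_\delta$ has zeros converging to $X(0)$. The integral curves $X_\delta(t)$ of $H_{\operatorname{Re}p_\delta}$ through these zeros converge to $X(t)$ uniformly on bounded intervals. So for small $\delta$, $\operatorname{Im}p_\delta$ takes both signs on $X_\delta$ within a fixed bounded interval.

The corresponding arcs $\rho_0+\delta X_\delta(t)$ are null bicharacteristics of $\operatorname{Re}p$. They shrink to $\rho_0$, and $\operatorname{Im}p$ changes sign on each of them. Now apply (F3). ∎

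### 3.2. Type IV

Here the model is an ordinary differential operator of index $\pm2$. Such operators occur in Sjöstrand's work [S] on symplectic double characteristic manifolds of codimension two. We make no assumption on the characteristic set.

**Lemma 8.** *Let $\operatorname{Im}\lambda_1>0$, $\operatorname{Im}\lambda_2>0$ and $z\in\mathbb C$. Then*
$$(D_{y_1}-\lambda_1y_1)(D_{y_1}-\lambda_2y_1)+z$$
*is surjective and not injective on $\mathcal S(\mathbb R^n)$.*

*Proof.* Write $y=(t,y')$ and $W=(\varphi,(D_t-\lambda_2t)\varphi)$. The equation for $\varphi$ with right side $g$ becomes
$$\partial_tW=i\begin{pmatrix}\lambda_2t&1\\-z&\lambda_1t\end{pmatrix}W+\begin{pmatrix}0\\ ig\end{pmatrix}.$$
Let $\delta=\min_j\operatorname{Im}\lambda_j$ and $M=1+|z|$. For $s$ between $0$ and $t$, Gronwall's inequality bounds the propagator from $s$ to $t$ by
$$e^{-\delta(t^2-s^2)/2+M|t-s|}\le e^{-\delta(t-s)^2/2+M|t-s|}.$$
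Suppose that $g$ and $W(0,\cdot)$ are Schwartz functions. By Duhamel's formula, $W$ and all its $y'$-derivatives decrease rapidly in $(t,y')$. The equation then gives the same for all derivatives. This proves surjectivity. Taking $g=0$ and $W(0,\cdot)\ne0$ gives a nonzero element of the kernel. ∎

**Proposition 9.** *If the Hessian of $L$ at $(x_0,\xi_0)$ is of type IV, then $L$ is not locally solvable at $x_0$.*

*Proof.* **The Hessian.** In suitable symplectic coordinates, $Q=Q(y_1,\eta_1)$. This binary form has no nontrivial real zero. Otherwise $A$ and $B$ would have a common linear factor, whose square would lie in $\mathcal P$. Thus
$$Q=c(\eta_1-\lambda_1y_1)(\eta_1-\lambda_2y_1),\qquad c\neq0,\quad \lambda_1,\lambda_2\notin\mathbb R.\tag{3.1}$$
Let $\theta(\eta)$ be a smooth branch of $\arg Q(1,\eta)$. If $\theta'(\eta_0)=0$, then the binary form $\operatorname{Im}(e^{-i\theta(\eta_0)}Q)$ has a double zero and is semidefinite, contrary to (a). So $\theta'$ never vanishes, and
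$$0\ne\int_{\mathbb R}\theta'\,d\eta=\pi(\operatorname{sgn}\operatorname{Im}\lambda_1+\operatorname{sgn}\operatorname{Im}\lambda_2).$$
Hence $\operatorname{Im}\lambda_1$ and $\operatorname{Im}\lambda_2$ have the same sign.

Take $x_0=0$ and let $P={}^tL$, whose principal symbol is $(-1)^kp$. Its Hessians at $(0,\xi_0)$ and $(0,-\xi_0)$ differ by a constant factor and an anti-symplectic reflection. In the normal form (3.1), the reflection replaces $\lambda_j$ by $-\lambda_j$. So for one choice of $\xi_*=\pm\xi_0$, the Hessian $Q_*$ of $P$ at $(0,\xi_*)$ is symplectically equivalent to a form (3.1) with both $\operatorname{Im}\lambda_j>0$.

**Approximate solutions.** We may assume that the coefficients of $P$ have compact support. For $\varphi\in\mathcal S(\mathbb R^n)$ and $0<h<1$, put
$$S_h\varphi(x)=e^{ix\cdot\xi_*/h}\varphi(x/\sqrt h).$$
Write $P=\sum_{m=0}^k\tilde p_{k-m}(x,D)$, with $\tilde p_j$ homogeneous of degree $j$ in $\xi$. Then
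$$h^kPS_h\varphi=S_h\sum_m h^m\,\tilde p_{k-m}(\sqrt h\,y,\ \xi_*+\sqrt h\,D_y)\varphi.$$
Since $\tilde p_k$ vanishes to second order at $(0,\xi_*)$, Taylor's formula gives, for every $J$,
$$h^kPS_h\varphi=S_h\Big(\sum_{j=0}^{J-1}h^{1+j/2}P_j\varphi+h^{1+J/2}r_{J,h}\Big).$$
Here the $P_j$ are differential operators with polynomial coefficients, and $r_{J,h}$ is bounded in $\mathcal S$ as $h\to0$.

The operator $P_0$ is the Weyl quantization of $Q_*$ plus a constant. By metaplectic covariance [H3, Theorem 18.5.9], an automorphism of $\mathcal S$ conjugates $P_0$ to a nonzero multiple of an operator as in Lemma 8. We can therefore solve successively, in $\mathcal S$,
$$P_0\varphi_0=0,\quad\|\varphi_0\|_{L^2}=1,\qquad P_0\varphi_j=-\sum_{m<j}P_{j-m}\varphi_m\quad(j\geq1).$$

**The contradiction.** Suppose that $L$ is locally solvable at $0$. By [H1, Lemma 6.1.2], there are a neighbourhood $\omega$ of $0$ and constants $M,r$ such that
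$$\Big|\int fv\,dx\Big|\le M\|f\|_{C^r}\|Pv\|_{C^r},\qquad f,v\in C_0^\infty(\omega).\tag{3.2}$$
Choose $\chi\in C_0^\infty(\omega)$ equal to 1 near $0$, and put
$$f_h=\chi\,\overline{S_h\varphi_0},\qquad v_h=\chi\,S_h\sum_{j<J}h^{j/2}\varphi_j.$$
Then $\int f_hv_h\,dx=h^{n/2}(1+o(1))$ and $\|f_h\|_{C^r}=O(h^{-r})$. The terms of $Pv_h$ in which $\chi$ is differentiated are $O(h^\infty)$, so $\|Pv_h\|_{C^r}=O(h^{1+J/2-k-r})$. For large $J$, this contradicts (3.2) as $h\to0$. ∎

## 4. Solvable operators

Let $\dim V=2d$. Realize $\mathbb H_d$ as $V^*\times\mathbb R$ with the product
$$(z,t)(z',t')=\big(z+z',\ t+t'+\tfrac12\{z,z'\}\big).$$
For $\ell\in V^*$, define the left-invariant operators
$$\hat\ell=-i\big(\partial_\ell+\tfrac12\{z,\ell\}\partial_t\big),\qquad\tau=-i\partial_t.$$
They are symmetric on $C_0^\infty$ for the $L^2$ inner product, which we take to be linear in the first argument. The operator $\tau$ commutes with every $\hat\ell$, and $[\hat\ell,\hat m]=-i\{\ell,m\}\tau$.

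Put $\widehat{\ell m}=\frac12(\hat\ell\hat m+\hat m\hat\ell)$, and extend complex linearly. Real quadratic forms give symmetric operators with real coefficients. Nonnegative forms are sums of squares, so they give nonnegative operators. By the Leibniz rule,
$$[\hat F,\hat G]=-i\tau\,\widehat{\{F,G\}}\tag{4.1}$$
whenever $F$ is quadratic and $G$ is linear or quadratic.

An operator has *principal part $Q$* if it differs from $\hat Q$ by an operator of order at most one. Let $\rho_0$ be the covector $dt$ at the origin. The symbols $q_\ell$ of the operators $\hat\ell$ vanish at $\rho_0$, and $\{q_\ell,q_m\}(\rho_0)=\{\ell,m\}$. So an operator with principal part $Q$ is doubly characteristic at $\rho_0$, and its Hessian there is symplectically equivalent to $Q\oplus0$. By left translation, the same holds over every point of the group.

**Proposition 10.** *Suppose that $Q$ fails (a), fails (b), is of type I, or is of type II. Then some left-invariant operator with principal part $Q$ is locally solvable.*

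Fix a bounded open neighbourhood $\omega$ of the origin. In what follows $f,g\in C_0^\infty(\omega)$, $\|\cdot\|$ is the $L^2$ norm, and $\|\cdot\|_s$ is the Sobolev norm. Implicit constants do not depend on $f$ or $g$.

We use the Poincaré inequalities
$$\|f\|\lesssim\|\tau f\|,\qquad\|f\|\lesssim\|\hat\ell f\|\quad(\ell\in V^*\setminus0).\tag{4.2}$$
To prove them, let $X$ be the real, divergence-free vector field $i\tau$ or $i\hat\ell$. Choose a real linear function $\phi$ with $X\phi=1$. Then $\|f\|^2=-2\operatorname{Re}\langle Xf,\phi f\rangle$, and (4.2) follows.

We also need one lemma. Its proof uses the classical weak type bound for Cauchy transforms.

**Lemma 11.** *Let $H$ be a formally self-adjoint differential operator on $\mathbb R^n$ with smooth real coefficients, and let $\omega\subset\mathbb R^n$ be bounded and open. Then there are $c\in\mathbb R$ and $s\in\mathbb N$ such that*
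$$|\langle f,g\rangle|\lesssim\|(H-c)f\|_s\,\|g\|_s,\qquad f,g\in C_0^\infty(\omega).$$

*Proof.* The operator $H$ commutes with complex conjugation. By von Neumann's theorem it has a self-adjoint extension from $C_0^\infty$ in $L^2$. Let $R(\zeta)$ be the resolvent of this extension.

After a dilation, we may choose $\chi\in C_0^\infty((-\pi,\pi)^n)$ with $\chi=1$ on $\omega$. For $j\in\mathbb Z^n$, put $e_j=\chi e^{ij\cdot x}$ and $w_j=(1+|j|)^{-n-1}$.

By the spectral theorem, $F_{jm}(\zeta)=\langle R(\zeta)e_j,e_m\rangle$ is the Cauchy transform of a complex measure of total variation at most $\|\chi\|^2$. So $F_{jm}(\cdot+i\epsilon)$ is a fixed linear combination of the Poisson integral of this measure and the Hilbert transform of that Poisson integral. Since the Hilbert transform is of weak type $(1,1)$,
$$\int_0^1|F_{jm}(c+i\epsilon)|^{1/2}\,dc\lesssim1$$
uniformly in $j$, $m$ and $\epsilon>0$.

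Multiply by $w_jw_m$, sum, and apply Fatou's lemma along a sequence $\epsilon\to0$. We obtain $c\in[0,1]$ and a subsequence $\epsilon_\nu\to0$ such that
$$\sup_\nu\sum_{j,m}w_jw_m|F_{jm}(c+i\epsilon_\nu)|^{1/2}<\infty.$$
Hence $|F_{jm}(c+i\epsilon_\nu)|\lesssim w_j^{-2}w_m^{-2}$.

Expand $f=\chi f$ and $g=\chi g$ in the $e_j$ by Fourier series. For large $s$ this gives $|\langle R(c+i\epsilon_\nu)f,g\rangle|\lesssim\|f\|_s\|g\|_s$, uniformly in $\nu$. Apply this inequality with $(H-c-i\epsilon_\nu)f$ in place of $f$, and let $\nu\to\infty$. ∎

*Proof of Proposition 10.* In each case we find a left-invariant operator $T$ with principal part $Q$ and an integer $s\geq 0$ such that
$$|\langle f,g\rangle|\lesssim\|Tf\|_s\,\|g\|_s.\tag{4.3}$$
By the Hahn–Banach theorem, $T^*u=g$ then has a distribution solution in $\omega$ for every $g\in C_0^\infty(\omega)$. The operator $T^*$ has principal part $\bar Q$. Each of the four hypotheses is invariant under $Q\mapsto\bar Q$, so this proves the proposition.

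We may multiply $Q$ by a nonzero constant. Note also that (4.3) follows from any estimate
$$\|f\|^2\lesssim|\langle Tf,Mf\rangle|\tag{4.4}$$
in which $M$ is a differential operator, because (4.4) gives $\|f\|\lesssim\|M^*Tf\|$.

**Case 1: (a) fails.** We may assume $A\ge0$. For $T=\hat Q+1$ we have $\operatorname{Re}\langle Tf,f\rangle\ge\|f\|^2$.

**Case 2: $C=0$.** Take $c$ and $s$ from Lemma 11 with $H=\hat A$, and let $T=\hat Q-c$. By (4.1), $\hat A$ and $\hat B$ commute, so
$$\|Tf\|^2=\|(\hat A-c)f\|^2+\|\hat Bf\|^2.$$
Right-invariant vector fields commute with $T$ and $\hat A$, and they span every tangent space. Applying the identity to the right-invariant derivatives of $f$ gives $\|(\hat A-c)f\|_s\lesssim\|Tf\|_s$. Together with Lemma 11, this proves (4.3).

**Case 3: (a) holds, (b) fails, and $C\ne0$.** Then $C\in\mathcal P$, so we may assume $C=\kappa B$ with $\kappa\in\mathbb R\setminus0$. By (4.1), $i[\hat A,\hat B]=\kappa\tau\hat B$. For $T=\hat A+i(\hat B-\frac\kappa2\tau)$ we get
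$$T^*T=\hat A^2+\big(\hat B-\tfrac\kappa2\tau\big)^2+\kappa\tau\hat B=\hat A^2+\hat B^2+\tfrac{\kappa^2}4\tau^2.$$
By (4.2), $\|f\|\lesssim\|Tf\|$.

In the last two cases we omit the hats, and all products are compositions of operators.

**Case 4: type II.** Put
$$T=A_0+1+u(\ell+iv),\qquad M=v(\ell+iv).$$
Since $u$ and $v$ commute, $\langle u(\ell+iv)f,\,v(\ell+iv)f\rangle$ is real. Since $A_0,\ell,v$ commute with each other, $\langle(A_0+1)f,\,v\ell f\rangle$ is real. Therefore
$$-\operatorname{Im}\langle Tf,Mf\rangle=\langle(A_0+1)vf,\,vf\rangle\ge\|vf\|^2.$$
Now (4.2) gives (4.4).

**Case 5: type I.** If $\{N,Y\}=0$, then $C=0$ and Case 2 applies. Otherwise, choose bases of $N$ and $Y$ such that
$$\{\eta_1,y_1\}=1,\qquad\{\eta_2,y_2\}=\varepsilon\in\{0,1\},\qquad\{\eta_1,y_2\}=\{\eta_2,y_1\}=0.$$
A change of basis in $N$ multiplies $G=\operatorname{Im}(\bar\alpha_1\alpha_2)$ by a nonzero real constant. So $G=\pm(m_1^2+m_2^2)$ with $m_1,m_2\in Y$ and $m_1\ne0$.

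Define
$$K=\varepsilon\eta_1y_1+y_2\eta_2=\varepsilon y_1\eta_1+\eta_2y_2.$$
The two expressions agree by the commutation relations, and they show that $K$ is symmetric. Moreover,
$$[K,y_j]=-i\varepsilon\tau y_j,\qquad[K,\eta_j]=i\varepsilon\tau\eta_j.\tag{4.5}$$
Hence $K$ commutes with all the products $y_j\eta_m$ and $\eta_my_j$.

We claim that for all $g_1,g_2\in C_0^\infty$,
$$\operatorname{Im}\big\langle\eta_1g_1+\eta_2g_2,\ y_2Kg_1-\varepsilon y_1Kg_2\big\rangle=\operatorname{Im}\langle Kg_2,Kg_1\rangle.\tag{4.6}$$
The operators $y_2\eta_1$ and $y_1\eta_2$ are symmetric and commute with $K$. So the terms $\langle y_2\eta_1g_1,Kg_1\rangle$ and $\langle y_1\eta_2g_2,Kg_2\rangle$ are real. The two remaining terms contribute
$$\operatorname{Im}\langle y_2\eta_2g_2,Kg_1\rangle-\varepsilon\operatorname{Im}\langle y_1\eta_1g_1,Kg_2\rangle=\operatorname{Im}\big\langle(y_2\eta_2+\varepsilon\eta_1y_1)g_2,\,Kg_1\big\rangle.$$
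This proves (4.6).

Now put
$$T=\eta_1\alpha_1+\eta_2\alpha_2,\qquad M=y_2K\alpha_1-\varepsilon y_1K\alpha_2,\qquad f_1=(K-i\varepsilon\tau)f.$$
By (4.5), $K\alpha_jf=\alpha_jf_1$. Apply (4.6) with $g_j=\alpha_jf$. Since the elements of $Y$ commute, we obtain
$$|\operatorname{Im}\langle Tf,Mf\rangle|=|\operatorname{Im}\langle\alpha_2f_1,\alpha_1f_1\rangle|=|\langle Gf_1,f_1\rangle|\ge\|m_1f_1\|^2\gtrsim\|f_1\|^2.$$
If $\varepsilon=1$, then $\|f_1\|^2=\|Kf\|^2+\|\tau f\|^2$. If $\varepsilon=0$, then $f_1=y_2\eta_2f$. In both cases (4.2) gives $\|f\|\lesssim\|f_1\|$, and (4.4) follows. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Assume (1). By Section 2, either $C\not\equiv0$ on $Z$, or a nonzero multiple of $Q$ is of type III or IV. Each of these properties passes to $Q\oplus0$. Propositions 7 and 9 therefore give (2).

Statement (2) implies (3), because an operator with principal part $Q$ has Hessian $Q\oplus0$. Statement (3) implies (1) by Proposition 10. ∎

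**End of the proof of Theorem 4.** It remains to show that $C|_Z=0$ for each of the four types. For types I and II this follows from Propositions 10 and 7. For type III we have $Z=\{v=0,\ ua=0\}$, and (2.4) vanishes there. For type IV, (3.1) gives $Z=\{u=v=0\}$, and $C$ is a form in $u$ and $v$. ∎

**Proof of Corollary 2.** A form of type I, III or IV depends on at most four real linear forms, so it has maxrank $\le4$.

Suppose that $Q$ is of type II and satisfies (a). Then $uv$ is a nonzero element of $\mathcal P$, so minrank $=2$ and $v$ vanishes on $\mathcal R=\ker A\cap\ker B$. Since $\{v,Q\}=0$, the nonzero vector $H_v$ lies in $\mathcal R$. It is symplectically orthogonal to $\{v=0\}$, and hence to $\mathcal R$. So $\mathcal R$ is neither trivial nor symplectic.

Müller's hypotheses with both thresholds equal to 5 therefore exclude all four types. Theorems 1 and 4 give the first two assertions.

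For sharpness, consider the following forms. Each satisfies (a) and (b). By Proposition 10, each is the principal part of a locally solvable operator.

| $Q$ | $C$ | type | minrank | maxrank |
|---|---|---|---|---|
| $(x_1+ix_2)(\xi_1+i\xi_2)$ | $2(x_1\xi_2-x_2\xi_1)$ | I | 4 | 4 |
| $x_2\xi_1+x_1\xi_2+ix_1\xi_1$ | $x_2\xi_1-x_1\xi_2$ | I | 2 | 4 |
| $\xi_1^2+\sum_{j=4}^d(x_j^2+\xi_j^2)+x_1(\xi_2+i\xi_3)$, $d\ge3$ | $2\xi_1\xi_3$ | II | 2 | $2d-3$ |

In the second example the joint kernel in $\mathbb R^4$ is trivial, so that of $Q\oplus0$ is symplectic. The first two examples show that neither threshold can be 4. The third shows that the kernel condition is needed for arbitrarily large maxrank. ∎

**Proof of Corollary 3.** Up to sign, the principal part is $Q=\sum\lambda_{jk}\xi_jx_k$. The Poisson bracket of two bilinear forms corresponds, up to sign, to the commutator of their matrices. So (b) holds. Every element of $\mathcal P$ changes sign under $\xi\mapsto-\xi$, and therefore has equally many positive and negative squares. So (a) holds.

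Suppose that $L$ is locally solvable at some point. By Theorem 1, $Q$ is of type I or II.

For type II, $\mathcal P$ is spanned by $uv$ and $A_0+u\ell$. The second form has at most one negative square, so its rank is at most 2. Thus, for either type, $Q$ depends only on the linear forms in a subspace $W\subset V^*$ with $\dim W\le4$.

Since $C\ne0$, the Poisson bracket has rank $r\ge2$ on $W$. So $W$ lies in a symplectic subspace of dimension $2\dim W-r\le6$. For $d\ge4$ this subspace is proper, a contradiction. ∎

**Remark.** The introduction of [M] says that non-solvability may fail when maxrank is 4 or 6, referring to the examples on $\mathbb H_2$ and $\mathbb H_3$. By Corollary 2, it cannot fail for maxrank 6 when the other hypotheses of Müller's theorem hold. The last proof shows that a solvable operator $\sum\lambda_{jk}X_jY_k$ satisfying (b) has maxrank at most 4, even when it needs a six-dimensional symplectic space. An example is $(X_1+iX_2)(Y_1+iY_3)$ on $\mathbb H_3$.
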